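\documentclass[10pt,journal]{IEEEtran}
\usepackage{amsmath,amssymb,bm}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\mc}{\mathcal}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bu}{\bm{u}}
\newcommand{\bx}{\bm{x}}
\newcommand{\by}{\bm{y}}
\newcommand{\bz}{\bm{z}}
\newcommand{\av}{\mathrm{av}}
\newcommand{\typ}{\mathrm{typ}}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\tr}{{\mathsf T}}

\begin{document}
\title{Exact Error Exponents of Average, Typical, and Expurgated Random Codes for the Interference Channel}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study optimum decoding of random fixed composition codes over the finite-alphabet interference channel, with any number of users and with or without Han--Kobayashi rate splitting. Earlier work gave lower bounds on the exponent of the ensemble-average error probability. We determine this exponent exactly and attain it with a universal decoder. We then obtain two exponents that can be strictly larger: the exact exponent of the typical code, and an expurgated exponent. If every two channel inputs have a common output, no subcode with the same rates exceeds the expurgated exponent. The three exponents are minima of one single-letter convex function under different constraints. Under the same condition on the channel, we also determine the error exponent region of arbitrary codes in the limit of zero rates.
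\end{abstract}

\section{Introduction}
In the interference channel (IFC), several transmitters share a medium and each receiver wants only some of the messages. The unwanted signals are codewords, so the optimum decoder sums the likelihood over the interfering codebooks. This sum makes the error probability hard to analyze, even for random codes.

The rates that random codes achieve under optimum decoding are known \cite{Cha,BEK}. For the exponents, to our knowledge, only lower bounds have been available. Etkin, Merhav, and Ordentlich \cite{EMO} bounded the exponent of the ensemble-average error probability for two users. Huleihel and Merhav \cite{HM} gave another such bound, and also treated the Han--Kobayashi (HK) ensemble \cite{HK} under a suboptimal decoder. Exact ensemble exponents are known for the two-user multiple access channel (MAC) \cite{LH,SMG} and for the asymmetric broadcast channel \cite{AM}.

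An ensemble average may be dominated by rare bad codes. For one user, the typical code does better at low rates \cite{BF,Mer}, and expurgation does better still \cite{CKg}. Nazari, Anastasopoulos, and Pradhan \cite{NAP} derived typical and expurgated bounds for the two-user MAC, whose receiver decodes every message.

Our main result gives single-letter formulas for the average, typical, and expurgated exponents of the IFC under optimum decoding, together with converses. It covers any number of codebooks, and hence the HK ensemble. The first formula is the exact value of the quantity bounded in \cite{EMO,HM}. The other two can exceed that value, so they give attainable exponents that no analysis of the ensemble average can reach. The converse for expurgation applies to every way of deleting codewords from the codebooks without loss of rate. We have not seen such a converse even for one user. We also prove that, as the rates vanish, typical random codes are optimal among all codes. The last two statements assume that every two inputs have a common output.

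The proofs never estimate the sum of likelihoods. For each output sequence, we join two message tuples if the receiver must distinguish them and their codewords have a given joint type with that output. Every decoder errs on a vertex cover of this graph. For a random code, the number of edges and the largest degree determine the size of the cover on the exponential scale.

Section~\ref{sec:not} describes the model, and Section~\ref{sec:back} recalls the earlier bounds. The results are stated in Section~\ref{sec:main}. Section~\ref{sec:conv} treats the optimization problems that appear in them, and Section~\ref{sec:num} shows strict improvements in two examples. The full proofs are in the appendices.

\section{Notation, Definitions, and Channel Model}
\label{sec:not}
Logarithms are natural, $|a|^+=\max\{a,0\}$, and boldface letters denote sequences of length $n$. Distances between distributions are in $\ell_1$. We write $p(n)$ for a polynomial that depends only on the alphabets and the number of codebooks, and that may change from line to line.

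Let $\mc K=\{1,\dots,K\}$, and let $\mc X=\mc X_1\times\dots\times\mc X_K$ and $\mc Y$ be finite. A code $\mc C$ consists of $K$ codebooks, the $k$th being a list of $M_k$ words in $\mc X_k^n$. The message tuple $m=(m_1,\dots,m_K)$ is uniform, and $\bx(m)$ is its tuple of codewords. A \emph{receiver} is a memoryless channel $W(y|x)$ from $\mc X$ to $\mc Y$, together with a nonempty set $\mc D\subseteq\mc K$ of wanted messages. Let $P_e(\mc C)$ be the probability that its optimum decoder errs on $m_{\mc D}$.

The two-user IFC of \cite{EMO} has $K=2$ and two receivers, which want $\{1\}$ and $\{2\}$. The HK ensemble of \cite{HK,HM} has $K=4$. Each transmitter combines two codewords letter by letter, these maps are absorbed into the channels, and the receivers want $\{1,2\}$ and $\{3,4\}$.

A tuple of exponents $(E_j)$ is attainable at rates $R=(R_k)$ if some sequence of codes with $M_k\ge e^{nR_k}$ has $\liminf-\frac1n\log P_e\ge E_j\ge 0$ at each receiver $j$. The set of such tuples is $\mc E(R)$. A \emph{subcode} is obtained by deleting codewords from the individual codebooks.

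We call $W$ \emph{overlapping} if the Bhattacharyya distance
\[
d(x,x')=-\log\sum_y\sqrt{W(y|x)W(y|x')}
\]
is finite for all $x,x'\in\mc X$. For $K=1$, this says that the zero-error capacity vanishes.

\emph{The ensemble.} Fix rates $R_k>0$ and a distribution $Q(u)\prod_kQ_k(x_k|u)$, where $u$ is a time-sharing letter from a finite alphabet. For each $n$, fix a sequence $\bu$ and conditional type classes $\mc T_k\subseteq\mc X_k^n$ given $\bu$, whose joint types $Q_k^{(n)}$ converge to $Q_{UX_k}$. The random code $\mc C_n$ has $M_k=2\lceil e^{nR_k}\rceil$ codewords drawn uniformly from $\mc T_k$, all independently. Almost sure statements hold for any joint distribution of $\mc C_1,\mc C_2,\dots$.

\emph{Slots.} To describe a transmitted tuple and a competitor, we use $2K$ \emph{slots} $1,\dots,K,1',\dots,K'$. Slots $k$ and $k'$ belong to codebook $k$, have rate $R_k$, and carry random variables $X_k$ and $X_{k'}=X_k'$. We write $X=(X_1,\dots,X_K)$ and $X'=(X_1',\dots,X_K')$. If the two tuples agree exactly on $B\subseteq\mc K$, the relevant slots are
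\[
V_B=\mc K\cup\bar B,\qquad \bar B=\{k':k\notin B\}.
\]
The receiver must distinguish the tuples when $B$ belongs to $\mc B=\{B\subseteq\mc K:\mc D\not\subseteq B\}$.

For a set $S$ of slots and a random variable $Z$, let $R(S)=\sum_{v\in S}R_v$ and
\[
J(S;Z)=\sum_{v\in S}H(X_v|U)-H(X_S|U,Z).
\]
We write $J(S)$ when $Z$ is absent. For $T\subseteq S$, the chain rule gives
\begin{equation}
J(S;Z)=J(T;Z)+J(S\setminus T;X_T,Z).\label{chain}
\end{equation}
For a distribution $P$ of $(U,X,Y)$, put
\[
G(P)=J(\mc K)+D(P_{Y|UX}\|W|P_{UX}).
\]

We use two standard facts about types \cite{CK}. First, fix $\bz$ and draw independent codewords for the slots in $S$. The probability that they form a given joint type with $(\bu,\bz)$ is within a factor $p(n)$ of $e^{-nJ(S;Z)}$ if the marginals are consistent, and is zero otherwise. Second, under the ensemble, the transmitted codewords and the output have type $P$ with probability at most $p(n)e^{-nG(P)}$.

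\section{Background}
\label{sec:back}
Consider receiver 1 of the two-user IFC without time sharing. With minima over all $P$ whose input marginals are $Q_1$ and $Q_2$, define
\begin{align*}
E_1&=\min\, G+|I(X_1;Y)-R_1|^+,\\
E_{1|2}&=\min\, G+|I(X_1;X_2,Y)-R_1|^+,\\
E_{1,2}&=\min\, G+|J(\{1,2\};Y)-R_1-R_2|^+.
\end{align*}
Treating the interference as noise attains $E_1$, and decoding it attains $\min\{E_{1|2},E_{1,2}\}$ \cite{LH,EMO}.

Theorem 1 of \cite{EMO} bounds the exponent of $\E P_e(\mc C_n)$ from below by a quantity $E^*_{R,1}$. This is a maximum over $(\rho,\lambda)\in[0,1]^2$ of expressions in which $R_1$ appears only through the term $-\rho R_1$. In particular, $E^*_{R,1}$ is convex and continuous in $R_1$. Theorem 1 of \cite{HM} is a lower bound on the same exponent.\footnote{In the arXiv text of \cite{HM}, the outer minimization is written with the input distribution fixed to $Q_1\times Q_2$. Codeword pairs of other joint types also contribute to the average, through the term $I(X_1;X_2)$ in $G$. We therefore make no numerical comparison with that formula.}

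We will also need the blowing-up inequality \cite{Mar}. Let $\mu$ be a product measure on sequences of length $n$, and let $\mu(\mc H)\ge e^{-n\beta}$. Then, for $s>0$ and the Hamming distance $d_H$,
\begin{equation}
\mu\big\{\bz:d_H(\bz,\mc H)>n(\sqrt{\beta/2}+s)\big\}\le e^{-2ns^2}.\label{blow}
\end{equation}

\section{Main Results}
\label{sec:main}
Let $\mc P_B$ be the set of distributions $\Pi$ of $(U,X,X',Y)$ such that $X'_B=X_B$, both $(U,X_k)$ and $(U,X_k')$ have law $Q_{UX_k}$ for every $k$, and
\begin{equation}
W(Y|X)\,W(Y|X')>0\quad\text{with probability one}.\label{supp}
\end{equation}
Let $\Pi^\tr$ be $\Pi$ with $X$ and $X'$ exchanged, and let $\mc S_B=\{\Pi\in\mc P_B:\Pi=\Pi^\tr\}$. Define
\begin{equation}
F_B(\Pi)=G(\Pi_{UXY})+\max_{T\subseteq\bar B}\big[J(T;X,Y)-R(T)\big],\label{F}
\end{equation}
where $T=\emptyset$ is allowed. Define also
\begin{gather*}
c_\av(S)=\infty,\qquad c_\typ(S)=R(S),\\
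c_\ex(S)=R(S)-\max_{v\in S}R_v .
\end{gather*}
For $*\in\{\av,\typ,\ex\}$, call $\Pi$ \emph{$*$-feasible} if $J(S)\le c_*(S)$ for every nonempty $S\subseteq V_B$. Put
\begin{equation}
E_*=\min_{B\in\mc B}\ \min_{\Pi\in\mc S_B\ *\text{-feasible}}F_B(\Pi),\label{E}
\end{equation}
with $\min\emptyset=\infty$. Clearly $E_\av\le E_\typ\le E_\ex$.

\begin{theorem}
\label{th1}
The following hold for every receiver $(W,\mc D)$.

(a) $\lim-\frac1n\log\E P_e(\mc C_n)=E_\av$.

(b) Almost surely, $\liminf-\frac1n\log P_e(\mc C_n)\ge E_\typ$. For every $R$ outside a set $\mc N$ of Lebesgue measure zero, almost surely
\[
\lim-\tfrac1n\log P_e(\mc C_n)=E_\typ .
\]
If $W$ is overlapping, then $\mc N$ is empty.

(c) Almost surely there are subcodes $\mc C_n^*$, which keep at least half of each codebook and do not depend on $(W,\mc D)$, such that
\[
\liminf-\tfrac1n\log P_e(\mc C_n^*)\ge E_\ex .
\]
If $W$ is overlapping, then almost surely every sequence of subcodes whose rates converge to $R$ satisfies
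\[
\limsup-\tfrac1n\log P_e(\mc C_n^*)\le E_\ex .
\]
\end{theorem}

One subcode serves all the receivers. Their exponents $E_\ex$ are therefore simultaneously attainable, for every $Q$ and every HK splitting.

\begin{remark}
In the setting of Section~\ref{sec:back}, $\mc B=\{\{2\},\emptyset\}$. With $a_k=I(X_k';X,Y)-R_k$, we have
\begin{align*}
F_{\{2\}}&=G+|a_1|^+,\\
F_\emptyset&=G+\max\{0,a_1,a_2,a_1+a_2+I(X_1';X_2'|X,Y)\}.
\end{align*}
The constraints for $E_\ex$ include $I(X_1;X_1')\le R_1$ and $I(X_1;X_2)\le\min\{R_1,R_2\}$. The idea of deleting codewords from the codebook of larger rate is due to \cite{NAP}, and the maximum over $T$ in (\ref{F}) comes from refined union bounds of the kind used in \cite{SMG,HM}.
\end{remark}

The average exponent has a simpler form. For a distribution $P$ of $(U,X,Y)$ and $A\subseteq\mc K$, let $\phi_P(A)=J(A;Y)-R(A)$.

\begin{theorem}
\label{th2}
With the minimum over all $P$ having the marginals $Q_{UX_k}$,
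\begin{equation}
E_\av=\min_P\Big\{G(P)+\max_{A\subseteq\mc K}\phi_P(A)-\max_{B\in\mc B}\phi_P(B)\Big\}.\label{gap}
\end{equation}
The following decoder attains $E_\av$ for every $W$. Choose a set $A$ and messages $m_A$ that maximize $\phi(A)$, evaluated at the type of $(\bu,\bx_A(m_A),\by)$. Output $m_{\mc D}$ if $\mc D\subseteq A$, and anything otherwise.

In the setting of Section~\ref{sec:back}, $E_\av=\min\{E_{1|2},\tilde E\}$, where
\begin{align*}
\tilde E&=\min_P\ G(P)+|\psi(P)-R_1|^+,\\
\psi(P)&=I(X_1;Y)+|I(X_2;X_1,Y)-R_2|^+.
\end{align*}
\end{theorem}

Thus the decoder lets the data select which interferers to decode. The function $\psi$ is the analogue of the universal metric of Averbuch and Merhav \cite{AM}. At $R_1=0$, the two-user formula is the lower bound derived in \cite[App.~B]{EMO}, which is therefore tight as $R_1\to0$.

The last result concerns all codes. For receiver $j$ with distance $d_j$, let
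\[
e_j(Q)=\min_{B:\ \mc D_j\not\subseteq B}\E\, d_j(X,X').
\]
Here $X'_B=X_B$, and the variables $X_v$, $v\in V_B$, are conditionally independent given $U$, with the laws prescribed by $Q$.

\begin{theorem}
\label{th3}
Suppose that there are finitely many receivers and that all their channels are overlapping. Then the closure of $\bigcup_{R>0}\mc E(R)$ is
\[
\bigcup_Q\{(E_j):0\le E_j\le e_j(Q)\text{ for all }j\}.
\]
Every point of this set is approached by typical random codes as $R\to0$.
\end{theorem}

For $K=1$, this is the zero-rate theorem of \cite{SGB}.

\begin{remark}
We do not determine $\mc E(R)$ at positive rates, which would in particular give the capacity region. Theorem~\ref{th1}(c) does not limit structured codes, such as the linear codes of \cite{HKE}. We also do not know whether its converse holds for channels that are not overlapping.
\end{remark}

\medskip
\noindent{\it Proof Outline.}
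For a fixed code, let $\alpha_B(\Pi)$ be the probability that some competitor forms the joint type $\Pi$ with the transmitted tuple and the output. A pair of tuples that has type $\Pi$ in one order has type $\Pi^\tr$ in the other. The decoder can decide in advance which order loses, and so it pays only $\min\{\alpha_B(\Pi),\alpha_B(\Pi^\tr)\}$. The mean of $\alpha_B(\Pi)$ is at most $p(n)e^{-nF_B(\Pi)}$, and convexity shows that symmetric $\Pi$ are the worst. The constraints $c_\typ$ and $c_\ex$ exclude the types that are absent from a typical code and those that can be deleted from it.

Conversely, a vertex cover has at least as many vertices as the number of edges divided by the largest degree. We bound the degrees for all outputs at once, and this bound passes to subcodes. It remains to count the pairs of message tuples of a given type. The first moment does this for (a), and the second moment for (b). For (c), we show that every large subcode contains about the expected number of pairs of approximately any ex-feasible type. We fill the slots in order of increasing rate and apply (\ref{blow}) at each step.

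\section{Convex Optimization Issues}
\label{sec:conv}
The set $\mc P_B$ is compact and convex, and each $H(X_v|U)$ is constant on it. Conditional entropy is concave in the joint distribution, and
\[
G=\sum_kH(X_k|U)-H(X,Y|U)-\E\log W(Y|X).
\]
Hence $G$, $J(S)$, $J(T;X,Y)$, and $F_B$ are convex and continuous on $\mc P_B$. For each $B$, (\ref{E}) is a convex program.

Feasibility is preserved by transposition, and therefore by symmetrization. Every $*$-feasible $\Pi\in\mc P_B$ with $B\in\mc B$ thus satisfies
\begin{equation}
\max\{F_B(\Pi),F_B(\Pi^\tr)\}\ge F_B\Big(\frac{\Pi+\Pi^\tr}2\Big)\ge E_*.\label{sym}
\end{equation}

Expanding the entropies gives the identity
\begin{multline}
G+J(\bar B;X,Y)\\=J(V_B)-H(Y|U,X,X')-\E\log W(Y|X).\label{id}
\end{multline}
For symmetric $\Pi$, we may replace $W(Y|X)$ in (\ref{id}) by $\sqrt{W(Y|X)W(Y|X')}$. Jensen's inequality and the choice $T=\bar B$ in (\ref{F}) then give
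\begin{equation}
F_B(\Pi)\ge\E\,d(X,X')+J(V_B)-R(\bar B),\quad\Pi\in\mc S_B.\label{bhat}
\end{equation}

Finally, we define $\mc N$. Let $\mc R_B\subseteq(0,\infty)^K$ be the set of rates at which $\mc S_B$ has a typ-feasible point. This set is convex, so its boundary in $(0,\infty)^K$ has measure zero. Let $\mc N$ be the union of these boundaries over $B\in\mc B$.

If $R\in\mc R_B\setminus\mc N$, then slightly smaller rates are also in $\mc R_B$. So some point of $\mc S_B$ has $J(S)<R(S)$ for all nonempty $S\subseteq V_B$. Mixing it with a minimizer shows that such \emph{strictly feasible} points approach the minimum of $F_B$.

If $W$ is overlapping, take the $X_v$ conditionally independent given $U$, and draw $Y$ with probabilities proportional to $\sqrt{W(y|X)W(y|X')}$. This point of $\mc S_B$ has $J(S)=0$ for all $S\subseteq V_B$. Hence $\mc R_B=(0,\infty)^K$ and $\mc N=\emptyset$.

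\section{Numerical Examples}
\label{sec:num}
We first take the Z-channel of \cite{EMO}: $Y_1=X_1X_2\oplus Z$ and $Y_2=X_2$, where $Z$ is Bernoulli$(0.01)$. Let $Q_1$ be uniform and $Q_2(1)=q$, with no time sharing. Put $\gamma=2\sqrt{0.01\cdot0.99}$.

In the definition of $E_{1|2}$, take independent inputs. Keep the true channel when $X_2=0$, and use the best binary symmetric channel when $X_2=1$. This shows that, at all rates, receiver 1 has
\[
E_\av\le q\log\frac2{1+\gamma}<0.512\,q .
\]
The same upper bound applies to every lower bound on the ensemble-average exponent.

Now let $R_1\to0$. The constraints $c_\ex$ force $X_1,X_1',X_2$ to become independent, and likewise $X_1,X_1',X_2'$. In the limit, $\Pr\{X_1X_2\ne X_1'X_2'\}\ge q/2$. By (\ref{bhat}) and compactness,
\[
\liminf_{R_1\to0}E_\ex\ge\frac q2\log\frac1\gamma-R_2>0.807\,q-R_2 .
\]
For $q=0.9$, $R_2=0.139$, and small $R_1$, we get $E_\ex>0.587$, whereas $E_\av<0.461$. At the same rates, receiver 2 has $E_\av=H(Q_2)-R_2$ and $E_\ex=\infty$. If both rates tend to zero, the same argument shows that $E_\typ$ at receiver 1 eventually exceeds $0.807\,q$.

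The second example shows that the bound of \cite{EMO} can be loose even for the average. Let $Y_1=(\Theta,X_2\oplus\Theta X_1)$, where $\Theta$ is a fair bit independent of the binary inputs. Take uniform compositions and $R_2=\log2-\frac13$.

When $G(P)<\infty$, the pair $(X_1,Y_1)$ determines $X_2$. Hence $\psi(P)\ge\log 2-R_2=\frac13$, with equality for independent inputs and the true channel. So $\tilde E=|\frac13-R_1|^+$. Also, $E_{1|2}>0$ for $R_1<\frac12\log2$, a range that contains $\frac13$. Therefore $E_\av=\frac13-R_1$ for $R_1$ slightly below $\frac13$.

On the other hand, taking $\Pr\{\Theta=1\}=\frac13$ gives $E_\av\le E_{1|2}\le\log\frac43$ for all $R_1$. Since $E^*_{R,1}$ is convex and at most $E_\av$,
\[
E^*_{R,1}\le(1-3R_1)\log\tfrac43<0.87\,(\tfrac13-R_1)
\]
for $0<R_1<\frac13$.

\appendices
\section{Proof of Theorem \ref{th1}}
A \emph{copy} of a set $S$ of slots assigns to each slot an index in its codebook, with different indices for $k$ and $k'$. Its type is the joint type of $\bu$ and the selected codewords. The copies of $V_B$ are the ordered pairs $(m,m')$ that agree exactly on $B$.

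Let $N(\mc C,\Lambda)$ be the number of copies of $S$ of type $\Lambda$. If $\Lambda$ has the marginals $Q_k^{(n)}$, then, within a factor $p(n)$,
\begin{equation}
\E N(\mc C_n,\Lambda)\approx e^{n[R(S)-J_\Lambda(S)]}.\label{mean}
\end{equation}
Almost sure statements below follow from the Borel--Cantelli lemma and refer to all large $n$.

\subsection{The direct parts}
Let $\alpha_B(\Pi)$ be the probability, over the transmitted $m$ and the output $\by$, that some $m'$ agrees with $m$ exactly on $B$ and gives $(\bu,\bx(m),\bx(m'),\by)$ the type $\Pi$.

\begin{lemma}
\label{l1}
Every code satisfies
\[
P_e\le\sum_{B\in\mc B}\sum_\Pi\min\{\alpha_B(\Pi),\alpha_B(\Pi^\tr)\}.
\]
\end{lemma}
\begin{IEEEproof}
Mark $(B,\Pi)$ if $B\in\mc B$ and $\alpha_B(\Pi)\le\alpha_B(\Pi^\tr)$. Given $\by$, eliminate each $m$ for which some $m'$ produces a marked pair $(B,\Pi)$. If $m_{\mc D}\ne m'_{\mc D}$, then at least one of $m,m'$ is eliminated. All the survivors therefore have the same $\mc D$-part, and the decoder outputs it. An error requires that the transmitted tuple be eliminated, and the union bound finishes the proof.
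\end{IEEEproof}

Types that violate (\ref{supp}) contribute zero to this sum. For the others, condition on the transmitted codewords and the output, and fix $T\subseteq\bar B$. A competitor requires a copy of $T$, made of unsent codewords, that has the right joint type with the conditioned sequences. This has probability at most $p(n)e^{n[R(T)-J(T;X,Y)]}$. Choosing the best $T$ gives
\begin{equation}
\E\alpha_B(\Pi)\le p(n)e^{-nF_B(\Pi)}.\label{alpha}
\end{equation}
By Markov's inequality, almost surely all the $\alpha_B(\Pi)$ are at most $e^{\sqrt n}$ times this bound.

Call a copy of $S$ \emph{$*$-bad} if its type has $J(S)>c_*(S)+n^{-1/2}$. By (\ref{mean}), the expected number of typ-bad copies is at most $p(n)e^{-\sqrt n}$. Almost surely there are none.

For (c), delete from each ex-bad copy of each set $S$ the codeword in a slot of largest rate. By (\ref{mean}), the expected number of deletions from codebook $k$ is at most $p(n)e^{nR_k-\sqrt n}$. Almost surely, at least half of every codebook remains. The resulting subcode has no ex-bad copies, and its $\alpha_B(\Pi)$ are at most $2^K$ times those of $\mc C_n$.

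In each of the three cases, Lemma~\ref{l1} now bounds the relevant error probability by
\[
p(n)e^{\sqrt n}\max_{B,\Pi}\exp\big[-n\max\{F_B(\Pi),F_B(\Pi^\tr)\}\big].
\]
The outer maximum is over $B\in\mc B$ and the types that have marginals $Q_k^{(n)}$, obey (\ref{supp}), and are $*$-feasible up to $n^{-1/2}$. If there are no such types, the bound is zero. Every limit point of such types is a $*$-feasible member of $\mc P_B$. Continuity and (\ref{sym}) prove the three lower bounds on the exponents.

\subsection{A uniform bound on degrees}
The next lemma uses the moment method for upper tails, as in \cite{JOR}.

\begin{lemma}
\label{l2}
For large $n$, the following event $\mc G_n$ has probability at least $1-e^{-n^2/2}$. For every set $S$ of slots, every sequence $\bz$ over $\mc X\times\mc Y$ or over some $\mc X_k$, and every joint type, the number of copies of $S$ that form this type with $(\bu,\bz)$ is at most $p(n)e^{n\kappa}$, where
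\[
\kappa=R(S)-J(S;Z)+\max_{T\subseteq S}[J(T;Z)-R(T)].
\]
\end{lemma}
\begin{IEEEproof}
By (\ref{chain}),
\[
\kappa=\max_{T\subseteq S}[R(S\setminus T)-J(S\setminus T;X_T,Z)].
\]
Fix $S$, $\bz$, and the type, and let $N$ be the count. Expand $\E N^r$ as a sum over $r$-tuples of copies, and expose the copies one at a time.

Suppose that the next copy reuses earlier indices exactly in the slots of $T$. These indices can be chosen in at most $(2r)^{|T|}$ ways. The other indices can be chosen in at most $4^{2K}e^{nR(S\setminus T)}$ ways, and their codewords are independent of everything exposed so far. They complete the required type with probability at most $p(n)e^{-nJ(S\setminus T;X_T,Z)}$. Summing over $T$ and iterating gives
\[
\E N^r\le\big[(2r+1)^{2K}p(n)e^{n\kappa}\big]^r.
\]
Take $r=n^2$. By Markov's inequality, $N$ exceeds $e$ times the bracket with probability at most $e^{-n^2}$. There are only $e^{O(n)}$ choices of $S$, $\bz$, and the type.
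\end{IEEEproof}

\subsection{From pairs of message tuples to errors}
\begin{lemma}
\label{l3}
Fix $B\in\mc B$, $\Pi\in\mc S_B$, and $\epsilon>0$. There is a $\zeta>0$ such that the following holds on $\mc G_n$ for large $n$. Let $\mc C^*$ be any subcode. Let $\Lambda$ be a type of copies of $V_B$ that is within $\zeta$ of $\Pi_{UXX'}$ and is supported on pairs with $d(x,x')<\infty$. Then
\[
P_e(\mc C^*)\ge N(\mc C^*,\Lambda)\,e^{-n[R(V_B)-J_\Pi(V_B)+F_B(\Pi)+\epsilon]}.
\]
\end{lemma}
\begin{IEEEproof}
Here $o(1)$ vanishes as $n\to\infty$ and then $\zeta\to0$. Extend $\Lambda$ to a type $\tilde\Pi$ that obeys (\ref{supp}), as follows. Round $\Pi(y|u,x,x')$ where it is defined, and use a common output of $x$ and $x'$ elsewhere. Both $\tilde\Pi$ and $\tilde\Pi^\tr$ are within $o(1)$ of $\Pi$. We may thus evaluate all information quantities at $\Pi$, with an error of $o(1)$.

For each $\by$, form a graph on the message tuples of $\mc C^*$. Join $m$ and $m'$ if they agree exactly on $B$ and $(\bu,\bx(m),\bx(m'),\by)$ has type $\tilde\Pi$ or $\tilde\Pi^\tr$. Summed over $\by$, the number of edges is at least
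\[
\tfrac12N(\mc C^*,\Lambda)\,e^{n[H(Y|U,X,X')-o(1)]}.
\]
Apply Lemma~\ref{l2} with $S=\bar B$ and $\bz=(\bx(m),\by)$. Every degree is at most
\[
\Delta=e^{n[R(\bar B)-J(\bar B;X,Y)+F_B-G+o(1)]}.
\]

The two ends of an edge have different $\mc D$-parts, so the decision at $\by$ is wrong for at least one of them. The number of non-isolated vertices for which it is wrong is therefore at least the number of edges divided by $\Delta$. Each such vertex $m$ has
\[
W^n(\by|\bx(m))\ge e^{n[\E\log W(Y|X)-o(1)]}.
\]
Sum over $\by$, and divide by the number of message tuples, which is at most $4^Ke^{nR(\mc K)}$. The claim follows from (\ref{id}) and $R(V_B)=R(\mc K)+R(\bar B)$.
\end{IEEEproof}

\subsection{The converses in (a) and (b)}
Fix $B\in\mc B$ and $\Pi\in\mc S_B$. We first construct types $\Lambda_n\to\Pi_{UXX'}$ that have marginals $Q_k^{(n)}$ and are supported where $d<\infty$. Start from the counts $\lfloor(1-\epsilon_n)n\Pi(u,x,x')\rfloor$, where $\epsilon_n\to0$ slowly enough that no required marginal count is exceeded. By symmetry, slots $k$ and $k'$ lack the same counts. Fill the remaining positions with letters having $x'=x$. Put $N=N(\mc C_n,\Lambda_n)$.

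For (a), take a minimizer in (\ref{E}). Since $N\le e^{O(n)}$, the complement of $\mc G_n$ contributes a negligible part of $\E N$. Taking expectations in Lemma~\ref{l3} and using (\ref{mean}) gives
\[
\limsup-\tfrac1n\log\E P_e(\mc C_n)\le E_\av .
\]

For (b), we may assume that $E_\typ<\infty$. As $R\notin\mc N$, we can choose $B$ and a strictly feasible $\Pi$ with $F_B(\Pi)\le E_\typ+\epsilon$. Condition on one copy having type $\Lambda_n$. The copies that share no index with it contribute at most $\E N$ to the conditional mean of $N$. Those that reuse its indices exactly in a set $T\ne\emptyset$ of slots contribute at most
\begin{multline*}
p(n)e^{n[R(V_B\setminus T)-J(V_B\setminus T;X_T)]}\\
\le p(n)\,\E N\,e^{-n[R(T)-J(T)]},
\end{multline*}
by (\ref{chain}) and (\ref{mean}). Strict feasibility makes $\mathrm{Var}\,N/(\E N)^2$ exponentially small. Thus $N\ge\E N/2$ almost surely, and Lemma~\ref{l3} gives
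\[
\limsup-\tfrac1n\log P_e(\mc C_n)\le E_\typ+2\epsilon .
\]
Letting $\epsilon\to0$ along a sequence proves (b).

\subsection{The converse in (c)}
\begin{lemma}
\label{l4}
Let $\Pi\in\mc P_B$ be ex-feasible, and let $\epsilon>0$. There is a $\delta>0$ such that, almost surely, the following holds for large $n$. Every subcode $\mc C^*$ that keeps at least a fraction $e^{-n\delta}$ of each codebook satisfies
\[
N(\mc C^*,\Lambda)\ge e^{n[R(V_B)-J_\Pi(V_B)-\epsilon]}
\]
for some type $\Lambda$ within $\epsilon$ of $\Pi_{UXX'}$.
\end{lemma}
\begin{IEEEproof}
We work on $\mc G_n$ and take $2\delta<\min_kR_k$. Here $o(1)$ denotes deterministic quantities that vanish as $n\to\infty$ and then $\delta\to0$. Information quantities are evaluated at $\Pi$.

List the slots of $V_B$ as $v_1,\dots,v_L$ in order of nondecreasing rate. Put $S_j=\{v_1,\dots,v_j\}$ and $a_j=\lceil e^{n(R_{v_j}-2\delta)}\rceil$. We prove the following claim by induction on $j$.

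\emph{Every such subcode contains disjoint index sets $A_1,\dots,A_j$, with $A_i$ in the codebook of $v_i$ and $|A_i|=a_i$, such that $A_1\times\dots\times A_j$ contains at least $e^{n[R(S_j)-J(S_j)-o(1)]}$ copies of $S_j$ of a single type $\Lambda_j$. This type is within $o(1)$ of the corresponding marginal of $\Pi$.}

The case $j=0$ is trivial, and the case $j=L$ is the lemma. Assume the claim for $j-1$, and let $v_j$ belong to codebook $k$.

{\bf 1. Many sequences can fill the next slot.}
Extend $\Lambda_{j-1}$ to a type $\hat\Lambda$ on $S_j$ that has last marginal $Q_k^{(n)}$ and is within $o(1)$ of the marginal of $\Pi$. To do this, round down the counts given by $(1-o(1))n\Pi$, and complete the two prescribed marginals arbitrarily.

For $\bz\in\mc T_k$, let $\nu(\bz)$ count the copies in $A_1\times\dots\times A_{j-1}$ that form the type $\hat\Lambda$ when $\bz$ is placed in slot $v_j$. By the induction hypothesis and (\ref{chain}), the average $\bar\nu$ of $\nu$ over $\mc T_k$ satisfies
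\begin{equation}
\bar\nu\ge e^{n[R(S_{j-1})-J(S_j)-o(1)]}.\label{nubar}
\end{equation}
Slot $v_j$ has the largest rate in $S_j$. So, for every $T\subseteq S_{j-1}$, ex-feasibility gives
\[
J(T;X_{v_j})=J(T\cup\{v_j\})\le R(T).
\]
Lemma~\ref{l2} now yields $\nu(\bz)\le e^{n[R(S_{j-1})-J(S_j)+o(1)]}$ for every $\bz$. Consequently, the set
\[
\mc H=\{\bz\in\mc T_k:\nu(\bz)\ge\bar\nu/2\}
\]
contains a fraction at least $e^{-n\,o(1)}$ of $\mc T_k$.

Let $\mu=\prod_iQ_k^{(n)}(\cdot|u_i)$. This measure is uniform on $\mc T_k$ and gives it probability at least $1/p(n)$. Hence $\mu(\mc H)\ge e^{-n\beta}$ for a deterministic $\beta=o(1)$. Call a sequence \emph{far} if its Hamming distance from $\mc H$ exceeds $n(\sqrt{\beta/2}+\sqrt{2\delta})$. By (\ref{blow}), for large $n$, at most a fraction $e^{-2n\delta}$ of $\mc T_k$ is far.

{\bf 2. Few codewords are far, whatever the subcode.}
The set $\mc H$ is determined by $\hat\Lambda$, the index sets $A_1,\dots,A_{j-1}$, and their codewords. Fix the type and the index sets, and condition on these codewords. Suppose that $\mu(\mc H)\ge e^{-n\beta}$. The other codewords of codebook $k$ are still independent and uniform. With $t=\frac12e^{-n\delta}M_k$, the probability that at least $t$ of them are far is at most
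\[
\big(eM_ke^{-2n\delta}/t\big)^t\le e^{-t}.
\]
The earlier slots have rates at most $R_k$. So the number of choices of the type and the index sets is at most $\exp\{O(n)e^{n(R_k-2\delta)}\}$, whereas $t\ge e^{n(R_k-\delta)}$. By the union bound, almost surely, fewer than $t$ of the other codewords are far for every choice with $\mu(\mc H)\ge e^{-n\beta}$. This includes choices that depend on the code.

{\bf 3. Filling the slot.}
The subcode has at least $2t$ indices in codebook $k$, and at most $a_j$ of them have been used. Since $t\ge2a_j$ for large $n$, we can choose a set $A_j$ of $a_j$ unused indices whose codewords are not far.

Each of these codewords differs from a member of $\mc H$ in at most $n\,o(1)$ positions. It therefore extends at least $\bar\nu/2$ copies to copies of $S_j$ whose types are within $o(1)$ of $\hat\Lambda$. One type $\Lambda_j$ accounts for at least $a_j\bar\nu/p(n)$ of all these copies. Together with (\ref{nubar}), this completes the induction.
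\end{IEEEproof}

Let $W$ be overlapping, so that every type satisfies the support condition of Lemma~\ref{l3}. Take a minimizer $(B,\Pi)$ for $E_\ex$. Given $\epsilon$, obtain $\zeta$ from Lemma~\ref{l3}, and apply Lemma~\ref{l4} with $\min\{\epsilon,\zeta\}$. Subcodes whose rates converge to $R$ eventually keep a fraction $e^{-n\delta}$ of each codebook. They then satisfy $P_e\ge e^{-n(E_\ex+2\epsilon)}$. Letting $\epsilon\to0$ along a sequence completes the proof of Theorem~\ref{th1}.

\section{Proof of Theorem \ref{th2}}
Let $E'$ be the right-hand side of (\ref{gap}). Condition on the transmitted tuple $m$, its codewords, and the output. Let $P$ be their type, and put $\phi^*=\max_A\phi_P(A)$.

An error requires a candidate $(A,m'_A)$ with score at least $\phi^*$ whose agreement set $B=\{k\in A:m_k'=m_k\}$ belongs to $\mc B$. Fix $A$, $B$, and the type $P'$ of the candidate, which must agree with $P$ on $(U,X_B,Y)$. By (\ref{chain}), the expected number of such candidates is at most
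\begin{align*}
&p(n)e^{n[R(A\setminus B)-J_{P'}(A\setminus B;X_B,Y)]}\\
&\quad=p(n)e^{-n[\phi_{P'}(A)-\phi_P(B)]}\le p(n)e^{-n[\phi^*-\phi_P(B)]}.
\end{align*}
Sum over $A$, $B$, and $P'$, and average over $P$. This shows that the decoder attains $E'$, so $E_\av\ge E'$ by Theorem~\ref{th1}(a).

Conversely, let $P$ attain $E'$, and let $B$ maximize $\phi_P$ over $\mc B$. Let $X'$ be a conditionally independent copy of $X$ given $(U,X_B,Y)$. The resulting $\Pi$ lies in $\mc S_B$. If $A\supseteq B$ and $T=\{k':k\in A\setminus B\}$, then
\[
J(T;X,Y)-R(T)=\phi_P(A)-\phi_P(B).
\]
Hence $F_B(\Pi)\le G(P)+\phi^*-\phi_P(B)=E'$, and (\ref{gap}) follows.

For two users, the difference of the maxima in (\ref{gap}) is
\[
\big|\psi-|I(X_2;Y)-R_2|^+-R_1\big|^+ .
\]
If $I(X_2;Y)\le R_2$, then $\psi\le I(X_1;X_2,Y)$. Otherwise,
\[
\psi-(I(X_2;Y)-R_2)=I(X_1;X_2,Y)\le\psi .
\]
In both cases, the difference equals $|\min\{\psi,I(X_1;X_2,Y)\}-R_1|^+$. This gives the stated formula.

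\section{Proof of Theorem \ref{th3}}
As $R\to0$, typ-feasibility forces $J(V_B)\to0$. By (\ref{bhat}) and compactness, receiver $j$ has $\liminf_{R\to0}E_\typ\ge e_j(Q)$. Theorem~\ref{th1}(b) proves the direct part.

For the converse, take any codes with all $M_k\to\infty$ that attain $(E_j)$, and fix an integer $t$. We first make the letters of each codebook nearly pairwise independent. This is done by the conditioning argument of \cite{RT}, which is related to Ahlswede's wringing \cite{Ahl}.

Let $(\xi_1,\dots,\xi_n)$ be the codeword of a uniform message from codebook $k$. Let $i_0,\dots,i_t$ be independent uniform coordinates. For every value of these coordinates,
\[
\sum_{s=1}^tI(\xi_{i_0};\xi_{i_s}|\xi_{i_1},\dots,\xi_{i_{s-1}})\le\log|\mc X_k|.
\]
So there is a set of fewer than $t$ coordinates such that, conditioned on their letters, the mutual information between $\xi_i$ and $\xi_{i'}$ has average at most $t^{-1}\log|\mc X_k|$ over the $n^2$ pairs $(i,i')$. By Markov's inequality, some value of these letters has probability at least $\frac12|\mc X_k|^{-t}$ and makes the average at most $2t^{-1}\log|\mc X_k|$. Keep only the codewords with this value.

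Doing this for each $k$ gives a subcode whose error probabilities exceed the original ones by at most a factor that does not depend on $n$. Let $Q^{n,t}$ be the distribution in which $U$ is a uniform coordinate and $Q_k(\cdot|u)$ is the law of the $u$th letter in the $k$th reduced codebook.

Fix a receiver $j$ and a set $B\not\supseteq\mc D_j$. Draw $m$ uniformly from the subcode, and obtain $m'$ by redrawing the messages outside $B$ independently. The mean of the joint type of $(\bx(m),\bx(m'))$ is the symmetric law $\bar\Pi$ of $(X,X')$ used for this $B$ in the definition of $e_j(Q^{n,t})$.

The slots are independent, so the average mutual information between two coordinates of $(\bx(m),\bx(m'))$ is $O(1/t)$. By Pinsker's inequality, each entry of the joint type has variance $O(t^{-1/2})$. Hence, for large $n$, with probability at least $\frac12$ the type is within $O(t^{-1/4})$ of $\bar\Pi$ and $m_{\mc D_j}\ne m'_{\mc D_j}$.

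For such a pair, consider the outputs whose conditional type is a rounding of
\[
\tilde W(y|x,x')=e^{d_j(x,x')}\sqrt{W_j(y|x)W_j(y|x')}.
\]
All these outputs are equally likely under $m$, and also under $m'$. Let $g(x,x')=D(\tilde W(\cdot|x,x')\|W_j(\cdot|x))$. Up to $o(1)$, the exponents of their total probabilities under $m$ and $m'$ are the averages of $g(x,x')$ and $g(x',x)$ over the joint type. Since $g(x,x')+g(x',x)=2d_j(x,x')$ and $\bar\Pi$ is symmetric, both probabilities are at least
\[
\exp\{-n[\E_{\bar\Pi}d_j+O(t^{-1/4})+o(1)]\}.
\]
On each of these outputs, the decoder is wrong for $m$ or for $m'$. Both $m$ and $m'$ are uniform, so the error probability of the subcode is at least a quarter of the last expression. Therefore
\[
E_j\le\liminf_{n\to\infty}e_j(Q^{n,t})+O(t^{-1/4})\quad\text{for all }j.
\]

As $Q$ varies, the vector $(\E\,d_j(X,X'))_{j,B}$ ranges over the convex hull of the compact set obtained without time sharing. This hull is compact. Let $n\to\infty$ and then $t\to\infty$ along subsequences. We obtain one $Q$ with $E_j\le e_j(Q)$ for all $j$. The same compactness shows that the set in the theorem is closed, which completes the proof.

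\end{document}
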